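\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Simple groups acting on hyperelliptic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An involution of a 3-manifold is \textit{hyperelliptic} when its orbit space is
$S^3$. Mecchia showed that a finite simple group containing a hyperelliptic
involution with more than two fixed circles is $\mathrm{PSL}(2,q)$, with $q$ odd,
or one of four further groups. We give a short proof of a stronger statement: the
group is $\A_5$. The proof uses Smith theory, linking numbers and textbook group
theory. It needs neither geometrization nor any classification of simple groups
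by their Sylow 2-subgroups.
\end{abstract}

\maketitle

\section{Introduction}

An involution $h$ of a 3-manifold $M$ is called \textit{hyperelliptic} if
$M/\langle h\rangle$ is homeomorphic to $S^3$. Its fixed-point set then consists
of $r\geq 1$ circles, and $M$ is the double cover of $S^3$ branched over their
image. Our 3-manifolds are smooth, closed, connected and oriented; our actions are
smooth, faithful and orientation-preserving; and simple groups are non-abelian.

On a Riemann surface of genus at least two, a hyperelliptic involution commutes
with every automorphism. In dimension three it can belong to a simple group of
symmetries, and one asks which simple groups arise. For $r=1$ the only one is the
alternating group $\A_5$, by a result of Zimmermann \cite{Zim15}. For $r=2$,
Frisch Sbarra and Mecchia \cite{FM23} showed that the group is
$\mathrm{PSL}(2,q)$ with $q$ odd. For $r>2$, the main theorem of Mecchia
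\cite{Mec20} says that it is $\mathrm{PSL}(2,q)$ with $q$ odd,
$\mathrm{PSL}(3,5)$, $\mathrm{PSU}(3,3)$, $\mathrm{M}_{11}$ or $\A_7$. Since
$\A_5\cong\mathrm{PSL}(2,5)$, that theorem is contained in the following one.

\begin{Theorem}\label{th:main}
Let $G$ be a finite simple group acting on a 3-manifold $M$. If some hyperelliptic
involution $h\in G$ has $r>2$ fixed circles, then $G\cong\A_5$.
\end{Theorem}

The group $\A_5$ does occur, with $r=3$, on the quaternionic manifold $S^3/Q_8$
(see \cite{Mec20}). So Theorem~\ref{th:main} also answers, for $r>2$, the question
in \cite{FM23} of which groups in the list are realized.

The proof in \cite{Mec20} first analyses 2-groups containing hyperelliptic
involutions. It then applies Glauberman's $Z^*$-theorem, theorems of Fukushima and
Brauer--Wong, the classifications of Gorenstein--Walter and
Alperin--Brauer--Gorenstein, and the geometrization of finite group actions on
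$S^3$. We need none of these, because we use the simplicity of $G$ at the outset.
The involution $h$ acts on $H_1(M)$ as $-1$, so $G$ must act trivially there. This
has two consequences: the centralizer of $h$ preserves each fixed circle of $h$,
and $M$ is a $\Z_p$-homology sphere for every odd prime $p$. From them we deduce
the key step.

\begin{Proposition}\label{prop:partition}
Under the hypotheses of Theorem~\ref{th:main}, $G$ is the union of a family of
abelian subgroups, closed under conjugation, such that distinct members intersect
trivially and each member has index at most two in its normalizer.
\end{Proposition}

The theorem then follows from the classical count that enumerates the finite
rotation groups. Miller \cite{Mil89} characterized the finite subgroups of
$\mathrm{SO}(3)$ by the same conditions on their maximal cyclic subgroups.

Several other ingredients have precedents, although we prove them here. The action
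of $h$ as $-1$ on homology is classical (for $r=1$, compare \cite{Zim15}).
Remark~\ref{rem:circle} is a standard tool, used in \cite{MZ06,Mec20}. The first
assertion of Lemma~\ref{lem:four} is a special case of a lemma of Reni and
Zimmermann \cite[Lemma 1]{RZ01}. Section~\ref{sect:odd} adapts restrictions known
for actions on integral homology spheres \cite{Zim02,MZ04,BPZ08}.

For the rest of the paper $G$, $M$, $h$ and $r$ are as in Theorem~\ref{th:main}.
We write $C(\cdot)$ and $N(\cdot)$ for centralizers and normalizers in $G$, and
$x^g=g^{-1}xg$. Homology has integer coefficients unless others are shown. A
\textit{four-group} is a group isomorphic to $\Z_2\times\Z_2$.

\subsection*{Organization of the paper}
Section~\ref{sect:centralizers} describes the centralizer of $h$; it is the only
place where the hypothesis $r>2$ enters. Section~\ref{sect:involutions} shows that
all involutions of $G$ are conjugate, and Section~\ref{sect:odd} that subgroups of
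odd order are abelian. Proposition~\ref{prop:partition} and Theorem~\ref{th:main}
are proved in Section~\ref{sect:simple}.

\section{Homology and centralizers of hyperelliptic involutions}
\label{sect:centralizers}

We use Smith's theorem in the following form: an orientation-preserving
transformation of prime order $p$ of a $\Z_p$-homology 3-sphere has as fixed-point
set either the empty set or one circle \cite[Chapter III]{Bre72}.

\begin{remark}\label{rem:circle}
Let $K\subset M$ be a smooth circle. An element of $G$ mapping $K$ to itself is a
\textit{$K$-rotation} if it preserves the orientation of $K$, and a
\textit{$K$-reflection} otherwise. \textit{The $K$-rotations form an abelian group
of rank at most two, and every $K$-reflection is an involution inverting this
group.}

To see this, take a $G$-invariant metric. The $K$-rotations act faithfully on the
normal bundle of $K$, each as a parallel transport along $K$ followed by a
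rotation of the fibres through a constant angle. Such maps commute. The kernel and
the image of the action on $K$ are cyclic, which bounds the rank. A $K$-reflection
$s$ fixes a point of $K$, where its differential is an element of $\mathrm{SO}(3)$
with eigenvalue $-1$; hence $s^2=1$. If $x$ is a $K$-rotation, the same applies to
$sx$, so $x^s=x^{-1}$.
\end{remark}

\begin{Lemma}\label{lem:homology}
The group $G$ acts trivially on $H_1(M)$, and $2H_1(M)=0$. In particular $M$ is a
$\Z_p$-homology sphere for every odd prime $p$.
\end{Lemma}

\begin{proof}
By the homology transfer \cite[III.2]{Bre72}, the endomorphism $1+h_*$ of $H_1(M)$
factors through $H_1(M/\langle h\rangle)=0$. So $h_*=-1$, which commutes with
every automorphism of $H_1(M)$. As $h$ is not central in $G$, the action of $G$ on
$H_1(M)$ is not faithful. As $G$ is simple, this action is trivial, and therefore
$-1=1$ on $H_1(M)$.
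\end{proof}

Let $K_1,\dots,K_r$ be the components of $\Fix(h)$.

\begin{Lemma}\label{lem:components}
Every element of $C(h)$ maps each $K_i$ to itself.
\end{Lemma}

\begin{proof}
Let $L\subset M/\langle h\rangle=S^3$ be the branch link. Its meridians
$m_1,\dots,m_r$ form a basis of $H_1(S^3\setminus L;\Z_2)$, and $C(h)$ permutes
them as it permutes the $K_i$. The group $H_1(M)$ is the quotient of
$H_1(M\setminus\Fix(h))$ by the meridians of the $K_i$, and these project to
$2m_i=0$. So the projection induces a $C(h)$-equivariant homomorphism
\[
H_1(M)\longrightarrow H_1(S^3\setminus L;\Z_2).
\]
Its image contains each $m_i+m_j$, since a loop in this class lifts to a loop in
the double cover. By Lemma~\ref{lem:homology}, $C(h)$ fixes these classes, so it
preserves every pair $\{K_i,K_j\}$ with $i\neq j$. Since $r>2$, each $K_i$ is the
common member of two such pairs.
\end{proof}

\begin{Lemma}\label{lem:four}
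Let $t\neq h$ be a conjugate of $h$ commuting with $h$, and let
$V=\langle h,t\rangle$. Then $t$ is a $K_i$-reflection for every $i$, and
$C(V)=V$.
\end{Lemma}

\begin{proof}
By Smith's theorem, the involution induced by $h$ on $M/\langle t\rangle\cong S^3$
has a single circle $J$ of fixed points. By Lemma~\ref{lem:components}, the images
of the $K_i$ are $r$ disjoint subsets $K_i/\langle t\rangle$ of $J$. A proper
subset of $J$ is not a circle, so $t$ is a $K_i$-reflection and these subsets are
arcs.

The group $C(V)$ acts on $J$ and preserves each arc, again by
Lemma~\ref{lem:components}. There are at least three arcs, so it preserves the
orientation of $J$ and fixes their endpoints. An endpoint has only one preimage in
$M$. Thus $C(V)$ fixes a point of $M$, and embeds in $\mathrm{SO}(3)$ through its
action on the tangent space. In $\mathrm{SO}(3)$ a four-group is its own
centralizer.
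\end{proof}

\section{Conjugacy of involutions}\label{sect:involutions}

We recall two textbook facts. By the \textit{focal subgroup theorem}
\cite[Theorem 7.3.4]{Gor80}, a Sylow subgroup $S$ of a finite perfect group is
generated by the elements $x^{-1}x^g$ with $x,x^g\in S$. By \textit{Suzuki's
lemma} \cite[Section 5.3]{KS04}, a finite 2-group containing a self-centralizing
four-group is dihedral (possibly of order four) or semidihedral; we only need that
it has a cyclic subgroup of index two.

\begin{Proposition}\label{prop:involutions}
All involutions of $G$ are conjugate, and every four-group in $G$ is
self-centralizing. For each involution $u$, the group $C(u)$ has an abelian
subgroup $R_u$ of index two whose only involution is $u$, and every element of
$C(u)\setminus R_u$ is an involution inverting $R_u$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:components} and Remark~\ref{rem:circle}, the $K_1$-rotations in
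$C(h)$ form an abelian subgroup $R$ of index at most two, and $h\in R$. Whether
the index is one or two, $C(h)/C(h)'$ has even order.

Suppose that $h$ commutes with none of its other conjugates. Then every product
$hh^g$ has odd order. Indeed, if $\langle hh^g\rangle$ contained an involution
$z$, then $hz$ would commute with $h$ and be conjugate to $h$ or $h^g$ in the
dihedral group $\langle h,h^g\rangle$. In particular a Sylow 2-subgroup $S$ of $G$
containing $h$ lies in $C(h)$. Let $x,x^g\in S$. Since $hh^g$ has odd order, there
is $d\in\langle h,h^g\rangle$ with $h^{gd}=h$. Both $h$ and $h^g$ commute with
$x^g$, so $x^{-1}x^g=x^{-1}x^{gd}\in C(h)'$. The focal subgroup theorem gives
$S\leq C(h)'$, a contradiction.

So there are $t$ and $V$ as in Lemma~\ref{lem:four}. By Suzuki's lemma, a Sylow
2-subgroup containing $V$ has a cyclic subgroup $Z$ of index two. We now use
Thompson's transfer argument. The index $|G:Z|$ is twice an odd number, so an
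involution fixing no coset of $Z$ would act on $G/Z$ as an odd permutation. This
cannot happen in a simple group. Hence every involution is conjugate to the unique
involution of $Z$, and by Lemma~\ref{lem:four} every four-group is
self-centralizing.

It remains to treat $u=h$, for which we take $R_h=R$. The index is two because $t$
is a $K_1$-reflection. An involution of $R$ is inverted, hence centralized, by
$t$, so it lies in $R\cap C(V)=R\cap V=\langle h\rangle$. The last assertion comes
from Remark~\ref{rem:circle}.
\end{proof}

Note that $R_u$ is obtained from $C(u)$ by removing the involutions other than
$u$. So it is determined by $u$, and $(R_u)^g=R_{u^g}$. Note also that
\begin{equation}\label{eq:R}
\text{if } x\in C(u) \text{ and } x^2\neq1, \text{ then } x\in R_u \text{ and }
C(x)\cap C(u)=R_u.
\end{equation}

\section{Subgroups of odd order}\label{sect:odd}

The \textit{Borel formula} \cite[Chapter XIII]{Bor60} for an action of
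$E\cong\Z_p\times\Z_p$ on a $\Z_p$-homology 3-sphere reads
\[
3-d(E)=\sum_{P}\bigl(d(P)-d(E)\bigr).
\]
Here $P$ runs over the subgroups of order $p$, and $d$ is the dimension of the
fixed-point set, equal to $-1$ if that set is empty.

\begin{Lemma}\label{lem:elementary}
Let $E\neq1$ be an elementary abelian $p$-subgroup of $G$, with $p$ odd.
\begin{enumerate}
\item[(a)] If $E$ is not cyclic, then $C(E)$ is abelian of rank two. In particular
$G$ has no subgroup $\Z_p\times\Z_p\times\Z_p$.
\item[(b)] If $g\in N(E)$, then $g^2\in C(E)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) It suffices to treat $E\cong\Z_p\times\Z_p$. This group does not embed in
$\mathrm{SO}(3)$, so $d(E)=-1$. By Smith's theorem and the Borel formula, exactly
two subgroups of order $p$ have fixed points. Their fixed-point sets are disjoint
circles $F_1$ and $F_2$, each invariant under $C(E)$. An $F_1$-reflection inverts
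$E$, so $C(E)$ consists of $F_1$-rotations and Remark~\ref{rem:circle} applies.

(b) If some smooth circle is invariant under both $E$ and $g$, then $g^2$ and the
elements of $E$ are rotations of it, and so commute. Two cases remain.

\textit{Case 1: $E$ has order $p$ and acts freely.} The exact sequence
$H_1(M)\to H_1(M/E)\to E\to0$ and Lemma~\ref{lem:homology} show that $H_1(M/E)$ is
finite, and identify its $p$-primary part with $E$. If $g$ acts on $E$ as the
$k$-th power, then the induced diffeomorphism of $M/E$ multiplies this part by
$k$. It preserves the orientation, hence the nonsingular linking form. Therefore
$k^2\equiv1\pmod p$.

\textit{Case 2: $E$ has rank two and $g$ exchanges $F_1$ and $F_2$.} We first show
that $\lk(F_1,F_2)\neq0$. Let $x\in E$ be a rotation through $2\pi/p$ about $F_1$.
The homomorphism $\gamma\mapsto2\lk(F_1,\gamma)$ on $H_1(M\setminus F_1)$ is
$x$-invariant, and has integer values by Lemma~\ref{lem:homology}. Represent it by
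an $x$-invariant closed 1-form. Integrating this form gives a map
$f\colon M\setminus F_1\to\mathbb R/\Z$ for which $f\circ x-f$ is a constant
$\theta$. If $x$ moves an invariant circle $\gamma$ along itself by $k/p$ of a
turn, then $\theta\equiv\frac{2k}{p}\lk(F_1,\gamma)$ modulo $\Z$. Taking for
$\gamma$ a meridian of $F_1$ gives $\theta\neq0$. Taking $\gamma=F_2$ then gives
$\lk(F_1,F_2)\neq0$.

Orient the circles so that $gF_1=F_2$, and write $gF_2=\varepsilon F_1$ with
$\varepsilon=\pm1$. Then
\[
\lk(F_1,F_2)=\lk(gF_1,gF_2)=\varepsilon\lk(F_2,F_1).
\]
Linking numbers are symmetric, so $\varepsilon=1$. Thus $g^2$ is an
$F_1$-rotation, and it commutes with $E$.
\end{proof}

We need three more textbook facts about finite groups. For $p$ odd, a non-cyclic
$p$-group has a non-cyclic elementary abelian normal subgroup
\cite[Theorem 5.4.10]{Gor80}. An automorphism of an abelian $p$-group is trivial
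if it has order prime to $p$ and fixes all elements of order $p$
\cite[Theorem 5.2.4]{Gor80}. Finally, by \textit{Burnside's theorem}, a group has
a normal $p$-complement if a Sylow $p$-subgroup is central in its normalizer; this
always holds for a cyclic Sylow 2-subgroup \cite[Theorems 7.4.3 and 7.6.1]{Gor80}.

\begin{Lemma}\label{lem:odd}
Every subgroup $H\leq G$ of odd order is abelian.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:elementary}(b), an element of $H$ centralizes every elementary
abelian subgroup of $H$ that it normalizes. Let $P$ be a Sylow $p$-subgroup of
$H$. Either $P$ is cyclic, or it normalizes, and so centralizes, a non-cyclic
elementary abelian subgroup. By Lemma~\ref{lem:elementary}(a), $P$ is abelian in
both cases. Hence $N_H(P)/C_H(P)$ has order prime to $p$. It fixes the elements of
order $p$ in $P$, so it is trivial. By Burnside's theorem $H$ maps onto $P$, and
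so $p$ does not divide $|H'|$. This holds for all $p$, whence $H'=1$.
\end{proof}

\section{Simple groups with a hyperelliptic involution}\label{sect:simple}

\begin{Lemma}\label{lem:centralizer}
If $u$ is an involution, $x\in R_u$ and $x^2\neq1$, then $C(x)=R_u$.
\end{Lemma}

\begin{proof}
By \eqref{eq:R} it suffices to show that $C(x)\leq C(u)$. If $x$ has even order,
this is clear, since $u\in\langle x\rangle$. Assume that $x$ has odd order.

Let $y\neq1$ be any element of odd order, and $U$ a Sylow 2-subgroup of $C(y)$. If
$U\neq1$ and $v$ is a central involution of $U$, then $U\leq R_v$ by \eqref{eq:R}.
So $U$ is cyclic. By Burnside's theorem the elements of odd order in $C(y)$ form a
subgroup $O(y)$, and $C(y)=O(y)U$. The groups $O(y)$ are abelian by
Lemma~\ref{lem:odd}, so $O(z)=O(y)$ whenever $1\neq z\in O(y)$. Thus two of them
are equal or intersect trivially.

Choose a four-group $V=\{1,u_1,u_2,u_3\}$ with $u_1=u$. Let $W_i$ be the subgroup
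of elements of odd order in $R_{u_i}$. The $W_i$ are conjugate, and they are
non-trivial because $x\in W_1$. Let $O_i$ be the unique group $O(y)$ containing
$W_i$. The $O_i$ are conjugate too, and $V$ normalizes each of them. Being abelian
of odd order, $O_i$ is the direct product of its eigenspaces for the four
characters $V\to\{\pm1\}$. The eigenspace of the trivial character is trivial,
since $C(V)=V$, and the other three are the groups $O_i\cap W_j$. Therefore
\[
O_i=\prod_{j\,:\,O_j=O_i}W_j\qquad\text{(direct product)}.
\]
Comparing orders, the number of factors does not depend on $i$. So $O_1,O_2,O_3$
are all equal or all distinct. In the first case $W_1\times W_2\times W_3$ would
contradict Lemma~\ref{lem:elementary}(a). Hence $O(x)=O_1=W_1$. Taking a Sylow
2-subgroup $U$ of $C(x)$ that contains $u$, we get $C(x)=W_1U\leq C(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
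For $x\neq1$, put $A(x)=R_x$ if $x$ is an involution, and $A(x)=C(x)$ otherwise.
These subgroups cover $G$ and are permuted by conjugation. We must show that
$A=A(x)$ is abelian, that $A(y)=A$ for $1\neq y\in A$, and that $|N(A):A|\leq2$.

Suppose that $x$ lies in some $R_u$. By Lemma~\ref{lem:centralizer}, $A(y)=R_u$
for every $1\neq y\in R_u$. Moreover $N(R_u)=C(u)$, so the three claims hold.

Suppose that $x$ lies in no $R_u$. By \eqref{eq:R}, $A=C(x)$ has odd order, so it
is abelian by Lemma~\ref{lem:odd}. An element $1\neq y\in A$ lies in no $R_u$
either, since otherwise $x\in C(y)=R_u$. So $C(y)$ is also abelian, and $C(y)=A$.
Now let $g\in N(A)\setminus A$, and let $p$ be a prime dividing $|A|$.
Lemma~\ref{lem:elementary}(b), applied to $\{a\in A: a^p=1\}$, gives $g^2\in A$.
Hence $s=g^{|A|}$ is an involution in the coset $gA$. It commutes with no
non-trivial element of $A$, but it commutes with $aa^s$ for every $a\in A$. So
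$s$, and with it $g$, inverts $A$. Any two elements of $N(A)\setminus A$ therefore
differ by an element of $C(A)=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $A$ be a non-trivial member of the family in
Proposition~\ref{prop:partition}, and let $e=|N(A):A|$. The conjugates of $A$
together contain $\frac{|G|}{e}\bigl(1-\frac1{|A|}\bigr)$ non-trivial elements.
Form a list $a_1\leq\dots\leq a_k$ by recording, for each conjugacy class of such
members, the order $|A|$ once if $e=2$ and twice if $e=1$. Counting the
non-trivial elements of $G$ gives
\[
\sum_{i=1}^k\Bigl(1-\frac1{a_i}\Bigr)=2-\frac2{|G|}.
\]
Since $2\leq a_i<|G|$, the left side is too small if $k\leq2$ and too large if
$k\geq4$. So $k=3$ and
\[
\frac1{a_1}+\frac1{a_2}+\frac1{a_3}=1+\frac2{|G|}.
\]
Either $(a_1,a_2,a_3)=(2,2,|G|/2)$, and $G$ has a subgroup of index two, or
$(a_1,a_2,a_3)$ is $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and $|G|$ is $12$, $24$ or
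$60$ respectively. As $G$ is simple, it has order $60$ and is isomorphic to
$\A_5$.
\end{proof}

\begin{thebibliography}{BPZ08}

\bibitem[Bor60]{Bor60}
Armand Borel.
\newblock {\em Seminar on transformation groups}, volume 46 of {\em Annals of
Mathematics Studies}.
\newblock Princeton University Press, 1960.

\bibitem[BPZ08]{BPZ08}
Michel Boileau, Luisa Paoluzzi, and Bruno Zimmermann.
\newblock A characterisation of $S^3$ among homology spheres.
\newblock {\em Geom. Topol. Monogr.}, 14:83--103, 2008.

\bibitem[Bre72]{Bre72}
Glen~E. Bredon.
\newblock {\em Introduction to compact transformation groups}.
\newblock Academic Press, New York, 1972.

\bibitem[FM23]{FM23}
Max~Leopold Frisch~Sbarra and Mattia Mecchia.
\newblock The 2-rank of finite groups acting on hyperelliptic 3-manifolds.
\newblock arXiv:2312.13251, 2023.

\bibitem[Gor80]{Gor80}
Daniel Gorenstein.
\newblock {\em Finite groups}.
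\newblock Chelsea, New York, second edition, 1980.

\bibitem[KS04]{KS04}
Hans Kurzweil and Bernd Stellmacher.
\newblock {\em The theory of finite groups: an introduction}.
\newblock Universitext. Springer-Verlag, New York, 2004.

\bibitem[Mec20]{Mec20}
Mattia Mecchia.
\newblock Finite groups acting on hyperelliptic 3-manifolds.
\newblock {\em J. Knot Theory Ramifications}, 29(4):2050021, 2020.
\newblock arXiv:1805.06331.

\bibitem[Mil89]{Mil89}
A.~Miller.
\newblock A group theoretic characterization of the 2-dimensional spherical
groups.
\newblock {\em Canad. Math. Bull.}, 32:459--466, 1989.

\bibitem[MZ04]{MZ04}
Mattia Mecchia and Bruno Zimmermann.
\newblock On finite groups acting on $\Z_2$-homology 3-spheres.
\newblock {\em Math. Z.}, 248(4):675--693, 2004.

\bibitem[MZ06]{MZ06}
Mattia Mecchia and Bruno Zimmermann.
\newblock On finite simple groups acting on integer and mod 2 homology 3-spheres.
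\newblock {\em J. Algebra}, 298:460--467, 2006.

\bibitem[RZ01]{RZ01}
Marco Reni and Bruno Zimmermann.
\newblock On hyperelliptic involutions of hyperbolic 3-manifolds.
\newblock {\em Math. Ann.}, 321(2):295--317, 2001.

\bibitem[Zim02]{Zim02}
Bruno Zimmermann.
\newblock On finite simple groups acting on homology 3-spheres.
\newblock {\em Topology Appl.}, 125:199--202, 2002.

\bibitem[Zim15]{Zim15}
Bruno Zimmermann.
\newblock About three conjectures on finite group actions on 3-manifolds.
\newblock {\em Sib. \`Elektron. Mat. Izv.}, 12:955--959, 2015.

\end{thebibliography}

\end{document}
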